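\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title[Containment of tensor powers]{Containment of tensor powers, representations of compact Lie groups and faces of weight polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A representation $\rho$ is asymptotically contained in $\sigma$ if $\rho^{\otimes n}$ embeds in $\sigma^{\otimes n}$ for large $n$, and catalytically contained in $\sigma$ if $\rho\otimes\eta$ embeds in $\sigma\otimes\eta$ for some $\eta\neq0$. Fritz gave sufficient conditions for both properties for special unitary groups, and posed the problem of extending his theorem to all compact Lie groups. We solve this problem with the method of Lecouvey and Tarrago for multiplicative graphs. We also obtain necessary and sufficient conditions, for catalytic containment in every compact Lie group and for asymptotic containment in every connected one. They consist of finitely many polynomial inequalities attached to faces of weight polytopes. In particular, for a connected group it is decidable whether $\rho^{\otimes n}$ embeds in $\sigma^{\otimes n}$ for some $n$.
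\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a compact Lie group with maximal torus $T$, and let $\rho$ and $\sigma$ be nonzero finite-dimensional complex representations of $G$. Even when $\rho$ is not a subrepresentation of $\sigma$, it can happen that $\rho^{\otimes n}$ embeds in $\sigma^{\otimes n}$ for all large $n$, or that $\rho\otimes\eta$ embeds in $\sigma\otimes\eta$ for some nonzero representation $\eta$. One then speaks of \emph{asymptotic} and of \emph{catalytic} containment.

For $G=SU(N)$ these relations were studied by Fritz \cite[Theorem 1.1]{Fr}. He assumes that the character of $\rho$ is strictly smaller than that of $\sigma$ on positive diagonal matrices of determinant one, and that the weight polytope of $\rho$ lies in the interior of that of $\sigma$. He deduces catalytic containment and, for generic $\sigma$, asymptotic containment. Conversely, either containment implies the non-strict inequalities. In the same paper he poses the problem of generalizing this theorem to all compact Lie groups, and notes that it is unclear at which points the characters should then be compared. His theorem also leaves the cases of equality undecided. For instance, it gives no sufficient condition when the two weight polytopes coincide, even for $SU(2)$.

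We have three aims. The first is to solve Fritz's problem for every compact Lie group, connected or not, with an exact condition on scalars in place of genericity and an exact criterion for catalysis (Theorem \ref{thmA}). The second is to determine, for connected $G$, which virtual characters become true characters after multiplication by a power of $\sigma$. For tori this was done by Handelman \cite{H2}. The third is to deduce a necessary and sufficient condition for asymptotic containment in connected groups, which covers all cases of equality (Theorem \ref{thmB}). We do not treat the cases of equality in the asymptotic problem for disconnected groups.

Our method comes from the work of Lecouvey and Tarrago \cite{LT} on the multiplicative graph of the tensor powers of an irreducible representation of a simple Lie algebra. Following Kerov and Vershik, they view the extremal harmonic functions as nonnegative morphisms of a graded ring of characters. They extend such a morphism to the ring of weights by integrality. They then prove that the extension is nonnegative by applying a theorem on totally positive sequences to plethysms. This recovers Handelman's description of the boundary by the weight polytope.

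Here a strict inequality at each point of the minimal boundary is turned into an inequality between multiplicities in a high tensor power. Two extensions of the method are needed. For disconnected groups, characters are not determined by their restrictions to $T$, and we combine total positivity with Adams operations. For the cases of equality, the graph has to start from the constituents of $\sigma-\rho$ instead of the trivial representation. We determine the extremal harmonic functions of this graph in terms of characters of Levi subgroups.

Section 2 contains the general facts on harmonic forms. The results are stated in Section 3 and compared there with those of Fritz and Handelman. Sections 4 and 5 describe the two minimal boundaries. Section 6 compares the constituents of $\rho^{\otimes n}$ and $\sigma^{\otimes n}$ without multiplicities, and Section 7 assembles the proofs.

\section{General framework}

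\subsection{Growth graphs with several roots}

Let $R$ be a commutative real algebra with a basis which contains $1$ and has nonnegative integer structure constants. We write $[f:b]$ for the coefficient of a basis element $b$ in $f$. The \emph{constituents} of $f$ are the $b$ with $[f:b]\ne0$, and they form the set $\supp f$. We put $|f|=\sum_b|[f:b]|\,b$, and write $f\le g$ when $g-f$ has nonnegative coefficients. The same notation is used in $R[t,t^{-1}]$, whose basis elements $bt^n$ are called \emph{vertices} of level $n$.

Fix a nonzero $\sigma\ge0$ in $R$ with integer coefficients and put $s=\sigma t$. There are $[xs:y]$ edges from a vertex $x$ to a vertex $y$. We write $x\to y$ if $y$ is a constituent of $xs^n$ for some $n\ge0$. For a nonzero $\eta\ge0$ in $R$, let $\mathcal G(\eta)$ be the set of constituents of the $\eta s^n$, $n\geq0$, and let $N(\eta)$ be its linear span. Then $S=N(1)$ is an algebra and $N(\eta)$ is an $S$-module.

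A \emph{harmonic form} is a linear form $\varphi$ on $N(\eta)$, nonnegative on $\mathcal G(\eta)$, such that $\varphi(sx)=\varphi(x)$ for all $x$. For $x\in\mathcal G(\eta)$ of level $j$ we have $\varphi(x)\le\varphi(\eta)/[\eta s^j:x]$. Hence the harmonic forms with $\varphi(\eta)=1$ form a convex set $\mathcal H(\eta)$ which is compact for pointwise convergence. Its set of extreme points $\partial\mathcal H(\eta)$ is the \emph{minimal boundary}.

\subsection{Extremal forms and positivity}

The next two statements are known in other language. The first is the version for modules of the ring theorem of Kerov and Vershik (compare \cite{VK,H1,BSS}). The second is the criterion for order units of \cite{EHS}.

\begin{proposition}\label{ring}
Let $\varphi\in\partial\mathcal H(\eta)$. There is an algebra morphism $\psi:S\to\mathbb R$, nonnegative on $\mathcal G(1)$ and with $\psi(s)=1$, such that $\varphi(ax)=\psi(a)\varphi(x)$ for all $a\in S$ and $x\in N(\eta)$.
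\end{proposition}

\begin{proof}
Put $\psi(a)=\varphi(a\eta)$. If $a\in\mathcal G(1)$ has level $n$, then $a\le s^n$. So $\varphi$ is the sum of the harmonic forms $x\mapsto\varphi(ax)$ and $x\mapsto\varphi((s^n-a)x)$. By extremality the first is a multiple of $\varphi$, and evaluation at $\eta$ shows that the factor is $\psi(a)$. The identity extends to all $a\in S$ by linearity. Taking $x=b\eta$ gives $\psi(ab)=\psi(a)\psi(b)$.
\end{proof}

\begin{proposition}\label{strict}
Let $f\in R$ and $k\ge0$ satisfy $ft^k\in N(\eta)$. If $\varphi(ft^k)>0$ for all $\varphi\in\partial\mathcal H(\eta)$, then $f\sigma^n\ge\varepsilon\,\eta\sigma^{n+k}$ for some $n$ and some $\varepsilon>0$.
\end{proposition}

\begin{proof}
Otherwise there is, for each $n\geq1$, a vertex $y_n\in\mathcal G(\eta)$ of level $n+k$ with $[ft^ks^n:y_n]<\frac1n[\eta s^{n+k}:y_n]$. For $x\in\mathcal G(\eta)$ of level $j\le n+k$, put
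\[
\varphi_n(x)=\frac{[xs^{n+k-j}:y_n]}{[\eta s^{n+k}:y_n]}\le\frac1{[\eta s^j:x]}.
\]
A subsequence converges pointwise to some $\varphi\in\mathcal H(\eta)$ with $\varphi(ft^k)\le0$. This is a contradiction, since a continuous linear function on $\mathcal H(\eta)$ attains its minimum at an extreme point.
\end{proof}

\subsection{Removal of a catalyst}

\begin{lemma}\label{removal}
Let $\rho\ge0$. Assume that for every large $m$ we have $\supp\rho^m\subset\supp\sigma^m$ and
\begin{equation}\label{key}
(\sigma^m-\rho^m)\sigma^k\ge\varepsilon\,|\sigma^m-\rho^m|\,\sigma^k
\end{equation}
for some $k$ and $\varepsilon>0$ depending on $m$. Then $\rho^n\le\sigma^n$ for all large $n$.
\end{lemma}

\begin{proof}
Fix a large $m$ and put $\alpha=\rho^m$, $\beta=\sigma^m$, $f=\beta-\alpha$. We have $\alpha\le C\beta$ for some $C\ge1$. For $j\ge k$ we have $f\beta^j\ge\varepsilon|f|\beta^j$, and in particular $\beta^{j+1}\ge\alpha\beta^j$. For $n>k$ write
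\[
\beta^n-\alpha^n=\sum_{j=0}^{n-1}f\beta^j\alpha^{n-1-j},\qquad g=|f|\beta^k\alpha^{n-1-k}.
\]
Each term with $j\ge k$ is at least $\varepsilon g$, and each term with $j<k$ is at least $-C^kg$. So $\beta^n-\alpha^n\ge((n-k)\varepsilon-kC^k)g\ge0$ for large $n$.

The set of $n$ with $\rho^n\le\sigma^n$ is stable under addition. It contains all large multiples of $m$ and of $m+1$, hence all large integers.
\end{proof}

\section{Tensor powers and weight polytopes}

\subsection{Background}

Let $G^\circ$ be the identity component of $G$ and $W$ its Weyl group. Let $\Lambda$ be the character lattice of $T$ and $\mathfrak a=\Hom(\Lambda,\mathbb R)$. We fix a system of positive roots. Each $h\in\mathfrak a$ defines an element $e^h$ of the complexification $G_{\mathbb C}$, which acts by $e^{\langle\mu,h\rangle}$ on vectors of weight $\mu$.

From now on $R$ is the real span of the irreducible characters of $G$. Representations are unitary and are identified with their characters, so $\rho\le\sigma$ means that $\rho$ embeds in $\sigma$. The vertices are the irreducible characters of $\tilde G=G\times U(1)$, with $t$ the tautological character of $U(1)$.

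If $f\in R$ restricts to $\sum m_\mu e^\mu$ on $T$, we put $f(h)=\sum m_\mu e^{\langle\mu,h\rangle}$. For $\xi\in\mathfrak a$, the \emph{initial form} $\ini_\xi f$ is the sum of those nonzero terms $m_\mu e^\mu$ for which $\langle\mu,\xi\rangle$ is maximal. The \emph{weight polytope} $P(\sigma)$ is the convex hull of the weights of $\sigma$. Its faces are nonempty and include $P(\sigma)$ itself. For a face $F$, we write $\sigma_F$ for the sum of the weight spaces of $\sigma$ with weights in $F$.

\subsection{Blocks attached to a face}\label{blocks}

In this subsection $G$ is connected. For a dominant weight $\lambda$, let $V_\lambda$ be the irreducible representation of highest weight $\lambda$ and $\chi_\lambda$ its character.

A face $F$ of $P(\sigma)$ is \emph{dominant} if it is the set where some dominant $\xi\in\mathfrak a$ attains its maximum. Every face is $W$-conjugate to a dominant one. For each dominant $F$ we fix such a $\xi$. Its centralizer $L$ is a connected subgroup containing $T$, whose irreducible characters we denote by $\chi^L_\lambda$.

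Let $Q_F$ be the lattice generated by the differences of the weights of $\sigma_F$, and let $\omega$ be one of these weights. For cosets $B,B'$ of $Q_F$ which contain dominant weights, write $B\preceq B'$ if, for some dominant $\lambda\in B$ and some $n\ge0$, the character $\chi_\lambda\sigma^n$ has a constituent with highest weight in $B'+n\omega$. This is a partial order (Lemma \ref{order}).

\begin{definition}\label{Fpos}
An element $f=\sum f_\lambda\chi_\lambda$ of $R$ is \emph{$F$-positive} if
\[
f_B(h):=\sum_{\lambda\in B}f_\lambda\chi^L_\lambda(h)>0\qquad\text{for all }h\in\mathfrak a
\]
whenever $B$ is minimal among the cosets containing some $\lambda$ with $f_\lambda\neq0$.
\end{definition}

Thus finitely many Laurent polynomials are required to be positive on the open orthant. Every $f\ge0$ is $F$-positive.

\subsection{Statement of the results}

\begin{theorem}\label{thmA}
Let $\rho,\sigma$ be nonzero representations of a compact Lie group $G$.
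\begin{enumerate}
\item[(a)] There is a nonzero representation $\eta$ with $\rho\eta\le\sigma\eta$ if and only if either $\rho$ and $\sigma$ agree on $T$, or $\ini_\xi(\sigma-\rho)(h)>0$ for all $\xi,h\in\mathfrak a$.
\item[(b)] Assume that $\rho(h)<\sigma(h)$ for all $h\in\mathfrak a$, and that $P(\rho)$ lies in the relative interior of $P(\sigma)$. Then $\rho$ is catalytically contained in $\sigma$. Moreover, for all large $n$, we have $\rho^n\le\sigma^n$ if and only if every $g\in G$ which acts on $\sigma$ by a scalar $z$ acts on $\rho^{\otimes n}$ by $z^n$.
\item[(c)] If $\rho$ is catalytically contained in $\sigma$, or if $\rho^n\le\sigma^n$ for some $n\ge1$, then $\rho(h)\le\sigma(h)$ for all $h$ and $P(\rho)\subset P(\sigma)$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) are the generalization asked for in \cite{Fr}. The condition on scalars is empty when $\sigma$ is projectively faithful. For connected groups we can dispense with the hypotheses of (b).

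\begin{theorem}\label{thmB}
Let $\rho,\sigma$ be nonzero representations of a compact connected Lie group.
\begin{enumerate}
\item[(a)] An element $f\in R$ satisfies $f\sigma^n\ge0$ for some $n$ if and only if it is $F$-positive for every dominant face $F$ of $P(\sigma)$.
\item[(b)] We have $\rho^n\le\sigma^n$ for all large $n$ if and only if $P(\rho)\subset P(\sigma)$ and $\sigma-\rho$ is $F$-positive for every dominant face $F$ of $P(\sigma)$ which meets $P(\rho)$.
\item[(c)] Let $m\ge1$ annihilate the torsion of all the groups $\Lambda/Q_F$. We have $\rho^n\le\sigma^n$ for some $n\ge1$ if and only if the pair $(\rho^m,\sigma^m)$ satisfies the conditions of {\rm(b)}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{decide}
There is an algorithm which, given the root datum of a compact connected Lie group and the decompositions of $\rho$ and $\sigma$ into irreducibles, decides catalytic containment, asymptotic containment, and whether $\rho^n\le\sigma^n$ for some $n\ge1$.
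\end{corollary}

\begin{remark}\rm
Take $G=SU(2)$, with $\dim V_k=k+1$, and
\[
\rho=V_3\oplus2V_0,\qquad\sigma=V_3\oplus2V_1\oplus V_0.
\]
Since $\sigma-\rho=2\chi_1-\chi_0$, catalytic containment holds. At the face $F=\{3\}$ the cosets $\{1\}$ and $\{0\}$ are incomparable, because $2$ is not a weight of $\sigma$. So $\sigma-\rho$ is not $F$-positive. Indeed $V_{3n-3}$ occurs $2n$ times in $\rho^n$ and $n$ times in $\sigma^n$.

Now add $V_2$ to both $\rho$ and $\sigma$. Neither $\sigma-\rho$ nor the polytopes change, but now $\{1\}\preceq\{0\}$, and $\rho^n\le\sigma^n$ for all large $n$.
\end{remark}

\begin{remark}\rm
For the defining representation of $U(N)$, Theorem \ref{thmB}(a) is an analogue of P\'olya's theorem for Schur positivity. Let $f=\sum f_\lambda s_\lambda(x_1,\dots,x_N)$ be homogeneous. For $1\le r\le N$, consider the tails $(\lambda_{r+1},\dots,\lambda_N)$ of the partitions with $f_\lambda\ne0$. Then $(x_1+\dots+x_N)^nf$ is Schur positive for some $n$ if and only if, for each $r$ and each tail which is minimal for inclusion, the sum of the $f_\lambda s_{(\lambda_1,\dots,\lambda_r)}(x_1,\dots,x_r)$ over the $\lambda$ with this tail is positive on $\mathbb R_{>0}^r$. This case is related to the study of the Grothendieck group of the infinite symmetric group in \cite{VK}.
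\end{remark}

\subsection{The approaches of Fritz and Handelman}

Fritz applies his Vergleichsstellensatz \cite{Fr2} to the representation semiring of $SU(N)$. It requires a strict inequality at every monotone morphism to the real or tropical numbers. This explains the form of his hypotheses, and why they are not necessary. We do not use that theorem.

Handelman considers the fixed point algebra of $G$ acting on $\End(\sigma)^{\otimes\infty}$. The order on its $K_0$-group is given by the condition $f\sigma^n\ge0$ for large $n$. For tori, Theorem \ref{thmA}(a) and the criterion of Theorem \ref{thmB}(a) are due to him \cite{H1,H2}, and Theorem \ref{thmA}(a) in general is a short reduction to that case. For nonabelian groups he described the traces of the fixed point algebra \cite{H3} and studied the constituents of powers of a character \cite{H4}. Traces correspond to $\mathcal H(1)$, so we claim no novelty for the statement of Proposition \ref{rooted}. Traces alone do not decide whether $f\sigma^n\ge0$ when one of them vanishes at $f$. That is the role of Section 5.

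\section{Minimal boundary of $\mathcal G(1)$}

In this section $G$ is any compact Lie group. We start with a standard fact on toric varieties.

\begin{lemma}\label{toric}
Let $\Pi\subset\Lambda$ be finite, and let $(x_\mu)_{\mu\in\Pi}$ be nonnegative numbers, not all zero. Assume that $x_{\mu_1}\cdots x_{\mu_n}$ depends only on $n$ and $\mu_1+\dots+\mu_n$. Then there are a face $F$ of the convex hull of $\Pi$, an element $h\in\mathfrak a$ and $c>0$ such that $x_\mu=ce^{\langle\mu,h\rangle}$ for $\mu\in F$ and $x_\mu=0$ otherwise.
\end{lemma}

\begin{proof}
Let $b$ be the barycentre of the $\mu$ with $x_\mu>0$, and let $F$ be the face containing $b$ in its relative interior. These $\mu$ lie in $F$. The point $b$ is also a convex combination of all points of $\Pi\cap F$ with positive rational coefficients. Clearing denominators and using the hypothesis gives $x_\mu>0$ on $\Pi\cap F$. Finally $\mu\mapsto\log x_\mu$ respects all affine relations in $\Pi\cap F$, so it is affine.
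\end{proof}

We use the theorem of Aissen, Edrei, Schoenberg and Whitney in the following form.

\begin{theorem}[\cite{AESW}]\label{aesw}
Let $\sum_{k=0}^da_kX^k$ be a real polynomial with $a_0=1$, and put $a_k=0$ for $k\notin[0,d]$. If all minors of $(a_{i-j})_{i,j\ge0}$ are nonnegative, then the polynomial equals $\prod_{i=1}^d(1+x_iX)$ with all $x_i\ge0$.
\end{theorem}

For a face $F$ of $P(\sigma)$ and $h\in\mathfrak a$, define $\psi_{F,h}:S\to\mathbb R$ by
\[
\psi_{F,h}(ft^n)=\frac{f_{nF}(h)}{\sigma_F(h)^n},
\]
where $f_{nF}$ is the part of $f|_T$ with weights in $nF$. It is unchanged when $(F,h)$ is replaced by a $W$-conjugate.

\begin{proposition}\label{rooted}
Every algebra morphism $\psi:S\to\mathbb R$ which is nonnegative on $\mathcal G(1)$ and satisfies $\psi(s)=1$ is of the form $\psi_{F,h}$. In particular so is every element of $\partial\mathcal H(1)$.
\end{proposition}

\begin{proof}
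The first and last paragraphs follow \cite[Section 5]{LT}. Let $a\in S$ be a representation of $\tilde G$ of level $n$ and dimension $d$. All Schur functors of $a$ are sums of elements of $\mathcal G(1)$. By the Jacobi--Trudi formula, each minor of $(\psi(\bigwedge^{i-j}a))$ is zero or is the value of $\psi$ on a skew Schur functor of $a$, so it is nonnegative. Theorem \ref{aesw} gives
\[
\sum_k\psi({\textstyle\bigwedge^k}a)X^k=\prod_{i=1}^d(1+x_i(a)X),\qquad x_i(a)\ge0.
\]
By Newton's identities, the class function $g\mapsto a(g^r)$ belongs to $S$, and $\psi$ sends it to $\sum_ix_i(a)^r$.

We claim that $\psi$ factors through restriction to $T\times U(1)$. The kernel of restriction is defined by integer linear equations. So it is spanned by differences $a-a'$ of representations in $S$ of equal level which agree on $G^\circ\times U(1)$. Let $p$ be the order of $G/G^\circ$. Then $a(g^{pr})=a'(g^{pr})$ for all $g\in\tilde G$ and $r\ge1$. Hence the multisets $\{x_i(a)^p\}$ and $\{x_i(a')^p\}$ coincide. The $x_i$ are nonnegative, so we may take $p$-th roots and obtain $\psi(a)=\psi(a')$.

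Let $\hat S$ be the algebra generated by the $e^\mu t$, where $\mu$ runs over the weights of $\sigma$. These generators are the roots of a monic polynomial whose coefficients are the restrictions of the $\pm\bigwedge^ks$. So $\hat S$ is integral over the image of $S$, and $\psi$ extends to a morphism $\hat S\to\mathbb C$. Its values on the $e^\mu t$, counted with multiplicities, are the $x_i(s)$. They are nonnegative with sum $1$, and Lemma \ref{toric} gives $\psi=\psi_{F,h}$. The last assertion follows from Proposition \ref{ring}.
\end{proof}

\section{Minimal boundary of $\mathcal G(\eta)$}

In this section $G$ is connected. Vertices are written additively as pairs $x=(\lambda,n)$, and we put $\chi_x=\chi_\lambda t^n$ and $\chi^L_x=\chi^L_\lambda t^n$. We use three classical facts (see \cite{PRV} for the last two).
\begin{enumerate}
\item[(R1)] If $\xi$ is dominant with centralizer $L$, the largest eigenvalue of $\xi$ on $V_\lambda$ is $\langle\lambda,\xi\rangle$, and its eigenspace has character $\chi^L_\lambda$.
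\item[(R2)] For any representation $U$, taking the inner product with a highest weight vector $v_\lambda$ embeds the space of highest weight vectors of weight $\nu$ in $V_\lambda\otimes U$ into the $(\nu-\lambda)$-weight space of $U$.
\item[(R3)] If $V_\nu\subset V_\lambda\otimes V_\mu$ and $z$ is dominant, then $V_{\nu+z}\subset V_{\lambda+z}\otimes V_\mu$.
\end{enumerate}

\subsection{The order on blocks}

Fix a dominant face $F$, with $\xi$ and $L$ as in Section \ref{blocks}. Put $s_F=\sigma_Ft$, a representation of $\tilde L=L\times U(1)$. Let $\Lambda_F\subset\Lambda\times\mathbb Z$ be the lattice generated by its weights. The \emph{depth}
\[
d(\lambda,n)=n\max_{P(\sigma)}\xi-\langle\lambda,\xi\rangle
\]
is additive and vanishes on $\Lambda_F$. The \emph{block} $[x]$ of a vertex $x$ is the set of vertices in $x+\Lambda_F$, and we put $B_0=[0]$.

By (R1), the constituents of $\chi_x\chi_y$ have depth at least $d(x)+d(y)$. Those for which equality holds correspond, with multiplicities, to the constituents of $\chi^L_x\chi^L_y$. Similarly, the constituents of $\chi_xs$ have depth at least $d(x)$, and those of depth $d(x)$ correspond to the constituents of $\chi^L_xs_F$. By (R2) the latter lie in $[x]$. Therefore
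\begin{equation}\label{edge}
\text{an edge either stays in its block or increases the depth.}
\end{equation}
Let $\Gamma_F$ be the semigroup of vertices of depth $0$ in $\mathcal G(1)$. It consists of the highest weights of the constituents of the $\tilde L$-modules $s_F^n$.

\begin{lemma}\label{lattice}
Let $\delta\in\Gamma_F$ be the weight of $\det s_F$. Every $L$-dominant $x\in\Lambda_F$ satisfies $x+j\delta\in\Gamma_F$ for large $j$. Consequently $\Lambda_F=\Gamma_F-\Gamma_F$.
\end{lemma}

\begin{proof}
The image of $\tilde L$ under $s_F$ is a compact connected group with weight lattice $\Lambda_F$. Each of its irreducible representations occurs in a tensor product of copies of $s_F$ and its dual. The dual is an exterior power of $s_F$ tensored with $(\det s_F)^{-1}$. This proves the first assertion. The second follows because dominant weights generate the weight lattice.
\end{proof}

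For two blocks, write $B\preceq B'$ if $x\to y$ for some $x\in B$ and $y\in B'$.

\begin{lemma}\label{order}
If $B\preceq B'$, then for all $x'\in B$ and $y'\in B'$ there is $z\in\Gamma_F$ with $x'\to y'+z$. The relation $\preceq$ is a partial order, and $B\prec B'$ implies $d(B)<d(B')$.
\end{lemma}

\begin{proof}
For $z\in\Gamma_F$ we have $x\to x+z$, and by (R3) the relation $x\to y$ implies $x+z\to y+z$. Let $x\to y$ with $x\in B$ and $y\in B'$. By Lemma \ref{lattice} there are $z_i\in\Gamma_F$ with $x'+z_1=x+z_2$ and $y+z_2+z_3=y'+z_4$. Then $x'\to x+z_2\to y+z_2\to y'+z_4$. This proves the first assertion, which implies transitivity. The rest follows from \eqref{edge}.
\end{proof}

The map $(\lambda,n)\mapsto\lambda-n\omega$ identifies $(\Lambda\times\mathbb Z)/\Lambda_F$ with $\Lambda/Q_F$. By Lemma \ref{order}, we recover on level $0$ the order of Section \ref{blocks}. The graph is invariant under shifts of the level. So the $F$-positivity of $f$ can be read from the blocks of $ft^k$ for any $k$, and we keep the notation $f_B$ for such elements.

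Call a representation of $\tilde G$ \emph{$F$-bounded} if $B_0\preceq[y]$ for each of its constituents $y$. For example, $s$ is $F$-bounded.

\begin{lemma}\label{unit}
Products of $F$-bounded representations are $F$-bounded. Let $u$ be an $F$-bounded representation of a single level, with a constituent in $B_0$. Then $f$ is $F$-positive if and only if $uf$ is.
\end{lemma}

\begin{proof}
Let $B_0\preceq[y]$, and let $w$ be a constituent of $\chi_x\chi_y$. By Lemma \ref{order}, $y+z\in\mathcal G(1)$ for some $z\in\Gamma_F$. By (R3), $w+z$ is a constituent of $\chi_x\chi_{y+z}$. Hence $x\to w+z$, and $[x]\preceq[w]$. This gives the first assertion.

Moreover $[w]=[x]$ if and only if $d(w)=d(x)$. Since $d(w)\ge d(x)+d(y)$, this happens exactly when $y\in B_0$ and $w$ comes from $\chi^L_x\chi^L_y$. Therefore $(uf)_B=u_{B_0}f_B$ for each minimal block $B$ of $f$. The function $u_{B_0}$ is positive on $\mathfrak a$, so this product is nonzero. Every block of $uf$ lies above a block of $f$. Thus $f$ and $uf$ have the same minimal blocks, and the lemma follows.
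\end{proof}

\subsection{Description of the extremal forms}

\begin{proposition}\label{boundary}
Let $\varphi\in\partial\mathcal H(\eta)$. There are a dominant face $F$, an element $h\in\mathfrak a$ and constants $c_B\ge0$ such that
\[
\varphi(\chi_x)=c_{[x]}\frac{\chi^L_\lambda(h)}{\sigma_F(h)^n}\qquad\text{for all }x=(\lambda,n)\in\mathcal G(\eta).
\]
Moreover $c_B=0$ unless $B$ is minimal among the blocks meeting $\supp\eta$.
\end{proposition}

\begin{proof}
By Propositions \ref{ring} and \ref{rooted}, we have $\varphi(a\,\cdot)=\psi(a)\varphi$ for $a\in S$, where $\psi=\psi_{F,h}$ and $F$ may be taken dominant. Let $\ev$ be the evaluation of characters of $\tilde L$ at $e^h$ and $t=1/\sigma_F(h)$. For $z\in\mathcal G(1)$ we have $\psi(\chi_z)=\ev(\chi^L_z)$ if $d(z)=0$, and $\psi(\chi_z)=0$ otherwise.

\smallskip
\emph{Step 1: the depth is bounded on the support of $\varphi$.} Each $y\in\mathcal G(\eta)$ is a constituent of some $\chi_z\chi_x$ with $z\in\mathcal G(1)$ and $x\in\supp\eta$. If $d(z)>0$, then $\varphi(\chi_z\chi_x)=0$, so $\varphi(\chi_y)=0$. If $d(z)=0$, then $d(y)=d(y-z)$, and by (R2) $y-z$ is one of the finitely many weights of $\eta$.

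\smallskip
\emph{Step 2: if $x\in\mathcal G(\eta)$, $x\to y$ and $d(y)>d(x)$, then $\varphi(\chi_y)=0$.} If $F=P(\sigma)$, no edge changes the depth. Otherwise let $\gamma>0$ be the least depth of a weight $(\mu,1)$ of $s$ with $\mu\notin F$.

Let $x=(\lambda,k)$. Let $U\subset V_\lambda\otimes\sigma$ be the sum of the isotypic components which correspond to edges increasing the depth. Comparing eigenvalues of $\xi$ shows that $U$ is orthogonal to $v_\lambda\otimes\sigma_F$. It suffices to prove $\varphi(Ut^{k+1})=0$, since a harmonic form which vanishes at a vertex vanishes at its descendants.

Let $w=(\nu,k+n)$ be a descendant of $x$, with $n\geq1$. Consider the highest weight vectors of weight $\nu$ in $V_\lambda\otimes\sigma^{\otimes n}$, and those in $U\otimes\sigma^{\otimes(n-1)}$. Let $E\supset E'$ be their images in $\sigma^{\otimes n}$ under the embedding (R2). The space $E$ is stable under permutations of the factors.

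Let $p$ be the orthogonal projection onto $E$. Let $q_i$ be the orthogonal projection onto $\sigma_F^\perp$ in the $i$-th factor. Then $\tr(pq_i)$ does not depend on $i$. The operator $q_1$ is the identity on $E'$, so $\tr(pq_1)\ge\dim E'$. A tensor product of weight vectors of total weight $\nu-\lambda$ has at most $(d(w)-d(x))/\gamma$ factors in $\sigma_F^\perp$. Hence
\[
n\dim E'\le\tr\Big(p\sum_iq_i\Big)\le\frac{d(w)-d(x)}\gamma\dim E.
\]
Multiply by $\varphi(\chi_w)$ and sum over $w$ of level $k+n$. Harmonicity and Step 1 give $n\,\varphi(Ut^{k+1})\le C\varphi(\chi_x)$, with $C$ independent of $n$. So $\varphi(Ut^{k+1})=0$.

\smallskip
\emph{Step 3: the values on a block.} Define a linear form on the span of the $\chi^L_x$, $x\in\mathcal G(\eta)$, by $\varphi^L(\chi^L_x)=\varphi(\chi_x)$. Let $z\in\Gamma_F$. By Step 2, $\varphi$ vanishes on the constituents of $\chi_z\chi_x$ which do not come from $\chi^L_z\chi^L_x$. Thus
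\begin{equation}\label{eigen}
\varphi^L(\chi^L_z\chi^L_x)=\ev(\chi^L_z)\,\varphi^L(\chi^L_x).
\end{equation}

Let $L_1$ be the product of the simple factors of $\tilde L$ acting trivially on $s_F$. Let $L_2$ be the product of the other simple factors and of the connected centre. The roots of $L_2$ are differences of weights of $s_F$, so they lie in $\Lambda_F$. Elements of $\Lambda_F$ are trivial on the maximal torus of $L_1$.

Now let $x,y\in\mathcal G(\eta)$ lie in the same block. As representations of $L_1\times L_2$, we then have $\chi^L_x=\kappa\boxtimes X$ and $\chi^L_y=\kappa\boxtimes Y$ with the same $\kappa$. All weights of $Y\otimes X^*$ and of $X\otimes X^*$ lie in $\Lambda_F$. By Lemma \ref{lattice}, for large $j$ the representations
\[
a=Y\otimes X^*\otimes(\det s_F)^j,\qquad a'=X\otimes X^*\otimes(\det s_F)^j
\]
are sums of characters $\chi^L_z$ with $z\in\Gamma_F$. They satisfy $a\chi^L_x=a'\chi^L_y$. Apply $\varphi^L$ and $\ev$ to this identity, and use \eqref{eigen}. As $\ev$ is positive on nonzero representations, we get $\varphi(\chi_x)/\ev(\chi^L_x)=\varphi(\chi_y)/\ev(\chi^L_y)$. This is the required formula.

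\smallskip
Finally, let $B$ be a block which meets $\mathcal G(\eta)$ and is not a minimal block of $\supp\eta$. Then $[x]\prec B$ for some $x\in\supp\eta$. By Lemma \ref{order} there is $y\in B$ with $x\to y$ and $d(y)>d(x)$. Step 2 gives $c_B=0$. For blocks not meeting $\mathcal G(\eta)$ we put $c_B=0$.
\end{proof}

\begin{corollary}\label{eventual}
If $f\in R$ is $F$-positive for every dominant face $F$, then $f\sigma^k\ge\varepsilon|f|\sigma^k$ for some $k$ and $\varepsilon>0$.
\end{corollary}

\begin{proof}
We may assume $f\ne0$. Take $\eta=|f|$ and $\varphi\in\partial\mathcal H(\eta)$. By Proposition \ref{boundary}, $\varphi(f)=\sum_Bc_Bf_B(h)$, where $B$ runs over the minimal blocks of $f$ for some dominant face. The $c_B$ are not all zero, because $\varphi(\eta)=1$. So $\varphi(f)>0$, and Proposition \ref{strict} applies.
\end{proof}

\section{Constituents of large tensor powers}

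It remains to obtain the hypothesis on supports in Lemma \ref{removal}. We use the closure of the group in a space of matrices. For the geometry of such closures, see \cite{Ti}.

\begin{proposition}\label{support}
Assume that $P(\rho)\subset P(\sigma)$ and that one of the following holds.
\begin{enumerate}
\item[(i)] $P(\rho)$ lies in the relative interior of $P(\sigma)$, and every $g\in G$ which acts on $\sigma$ by a scalar acts on $\rho$ by the same scalar.
\item[(ii)] $G$ is connected, and $\rho t$ is $F$-bounded for every dominant face $F$ of $P(\sigma)$ which meets $P(\rho)$.
\end{enumerate}
Then $\supp\rho^n\subset\supp\sigma^n$ for all large $n$.
\end{proposition}

\begin{proof}
Put $\tau=\sigma\oplus\rho$. Let $\mathcal O\subset\mathcal O'$ be the graded algebras of functions on $G_{\mathbb C}\times\mathbb C^*$ generated by the matrix coefficients of $\sigma t$ and of $\tau t$. The algebra $\mathcal O$ is the direct sum of the coefficient spaces of the elements of $\mathcal G(1)$. The algebra $\mathcal O'$ is the coordinate ring of the closure $M$ of $\mathbb C^*\tau(G_{\mathbb C})$ in $\End(\sigma)\oplus\End(\rho)$. This set is constructible, so its Zariski and Euclidean closures agree.

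We have $G_{\mathbb C}=Ge^{\mathfrak a}G$, and $\tilde G$ is compact. So each point of $M$ is a $\tilde G\times\tilde G$-translate of a limit $a$ of operators $c\,\tau(e^h)$ with $c>0$. By Lemma \ref{toric}, either $a=0$, or $a$ acts by positive scalars on the weight spaces belonging to a face $F$ of $P(\sigma)$ and by zero on the others. We then say that $a$ has \emph{type} $F$.

Every face contains a weight of $\sigma$, so $0$ is the only point of $M$ with zero component in $\End(\sigma)$. By the Nullstellensatz and the graded Nakayama lemma, $\mathcal O'$ is a finite $\mathcal O$-module. Consider the conductor
\[
\mathfrak c=\{c\in\mathcal O\mid c\,\mathcal O'\subset\mathcal O\}.
\]
It is an ideal of $\mathcal O'$ stable under $\tilde G\times\tilde G$.

We claim that if $a$ has type $F$ and $F$ meets $P(\rho)$, then $c(a)\ne0$ for some $c\in\mathfrak c$. Granting this, the matrix coefficients of $\rho t$ vanish on the zero set of $\mathfrak c$. By the Nullstellensatz, for large $n$ all products of $n$ of them lie in $\mathfrak c\subset\mathcal O$. This is the assertion of the proposition.

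In case (i) we have $F=P(\sigma)$, and the kernel of $s$ in $\tilde G$ acts trivially on $\rho t$. So each constituent of $\rho t$ occurs in a tensor product of copies of $s$ and its dual, and $\mathcal O'\subset\mathcal O[(\det s)^{-1}]$. By finiteness, a power of $\det s$ lies in $\mathfrak c$. It does not vanish at $a$.

In case (ii) we may translate by $W$ and assume $F$ dominant. For a vertex $y$, put $c_y(g)=\langle gv_y,v_y\rangle$, where $v_y$ is a unit highest weight vector. Then $c_yc_z=c_{y+z}$. Let $\mathfrak n$ be the nilpotent Lie algebra formed by the negative root vectors acting on the left and the positive root vectors acting on the right. It acts by derivations and kills all the $c_y$.

The $\mathfrak n$-invariants of $\mathcal O'/\mathcal O$ are spanned by classes of functions $c_y$, with $y$ a constituent of a power of $\tau t$. These powers are $F$-bounded by Lemma \ref{unit}. By Lemma \ref{order}, $y+z\in\mathcal G(1)$ for some $z\in\Gamma_F$. So every invariant is killed by some $c_z$ with $z\in\Gamma_F$.

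The same then holds for every $q\in\mathcal O'/\mathcal O$, by induction on the least $j$ with $\mathfrak n^jq=0$. Indeed, some $c_z$ kills the finite-dimensional space $\mathfrak nq$, and then $c_zq$ is invariant. By finiteness, $c_z\in\mathfrak c$ for some $z\in\Gamma_F$. If $z$ has level $k$, then $v_z$ can be taken in $\sigma_F^{\otimes k}$, so $c_z(a)=\langle a^{\otimes k}v_z,v_z\rangle>0$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thmA}}

(a) Put $f=(\sigma-\rho)|_T$. Suppose that $f\ne0$ and $\rho\eta\le\sigma\eta$. Then $f\cdot\eta|_T$ is nonzero with nonnegative coefficients. Its initial forms $\ini_\xi f\cdot\ini_\xi\eta$ are positive on $\mathfrak a$, hence so are those of $f$.

Conversely, suppose that the initial forms of $f$ are positive. Apply Propositions \ref{rooted} and \ref{strict} to the group $T$ and its representation $|f|$, with $\eta=1$ and $k=1$. They give $n$ such that $\theta=|f|^n$ satisfies $f\theta\ge0$ on $T$. If $f=0$, take $\theta=1$. In both cases $\theta$ and $f\theta$ are $W$-invariant.

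For a $W$-invariant $u=\sum u_\mu e^\mu$ and a sufficiently dominant weight $\lambda$ of $G^\circ$, Weyl's formula gives $\chi_\lambda u=\sum u_\mu\chi_{\lambda+\mu}$. So $\eta^\circ=\chi_\lambda\theta$ is a nonzero representation of $G^\circ$ with $\rho\eta^\circ\le\sigma\eta^\circ$ on $G^\circ$. By the projection formula, the representation of $G$ induced from $\eta^\circ$ is a catalyst.

(b) Each initial form of $\sigma-\rho$ is either $(\sigma-\rho)|_T$ or $\sigma_F$ for a proper face $F$. So (a) applies.

The condition on scalars is clearly necessary for $\rho^n\le\sigma^n$. Suppose that it holds for some $n\ge1$. Then the subgroup acting by scalars on $\sigma$ also acts by scalars on $\rho$, and the ratio of the two scalars is a character of finite order $r$. The condition holds exactly for the multiples of $r$. Replacing $(\rho,\sigma)$ by $(\rho^r,\sigma^r)$, we may assume $r=1$.

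By Proposition \ref{support}(i), $\supp\rho^m\subset\supp\sigma^m$ for large $m$. Then $(\sigma^m-\rho^m)t^m$ belongs to $S$. Its image under $\psi_{F,h}$ is $1$ if $F$ is a proper face, and $1-(\rho(h)/\sigma(h))^m>0$ otherwise. Propositions \ref{rooted} and \ref{strict} give $(\sigma^m-\rho^m)\sigma^k\ge\varepsilon\sigma^{m+k}$. Since $|\sigma^m-\rho^m|$ is bounded by a multiple of $\sigma^m$, this implies \eqref{key} with a smaller $\varepsilon$. Lemma \ref{removal} concludes.

(c) Evaluation at $e^h$ is multiplicative and positive on nonzero representations, so $\rho(h)\le\sigma(h)$. Letting $h$ go to infinity along rays gives $P(\rho)\subset P(\sigma)$. \qed

\subsection{Proof of Theorem \ref{thmB}}

(a) Sufficiency is Corollary \ref{eventual}. Necessity follows from Lemma \ref{unit} with $u=s^n$.

For (b) and (c), let $F$ be a dominant face. If $\rho t$ is $F$-bounded, then Lemma \ref{unit} applies to $u=\sum_{j<n}s^j(\rho t)^{n-1-j}$. In that case, for every $n\geq1$,
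\begin{equation}\label{transfer}
\sigma-\rho\text{ is $F$-positive}\iff\sigma^n-\rho^n\text{ is $F$-positive}.
\end{equation}

\emph{Sufficiency in {\rm(b)}.} Let $F$ meet $P(\rho)$. We first show that $\rho t$ is $F$-bounded. Suppose that it has a constituent in a block $B$ which is not above $B_0$. The constituents of $s$ lie in blocks above $B_0$, so $B$ meets the support of $(\sigma-\rho)t$. Let $B'\preceq B$ be a minimal block of this support. It is not above $B_0$ either, so all nonzero coefficients of $(\sigma-\rho)t$ in $B'$ are negative. This contradicts $F$-positivity.

By Proposition \ref{support}(ii), $\supp\rho^m\subset\supp\sigma^m$ for large $m$. For such $m$, the element $\sigma^m-\rho^m$ is $F$-positive for every dominant face. If $F$ meets $P(\rho)$, this is \eqref{transfer}. If not, all constituents of $\rho^mt^m$ have positive depth. Then $B_0$ is the only minimal block of $(\sigma^m-\rho^m)t^m$, and the corresponding function is $\sigma_F(h)^m>0$. Corollary \ref{eventual} now gives \eqref{key}, and Lemma \ref{removal} concludes.

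\emph{Necessity in {\rm(b)}.} Assume for the moment only that $\rho^n\le\sigma^n$ for one $n\geq1$. Then $P(\rho)\subset P(\sigma)$. If $F$ meets $P(\rho)$, then $\rho t$ has a constituent $y_0=(\lambda_0,1)$ of depth $0$, and $ny_0\in\Gamma_F\subset\Lambda_F$.

Suppose that $y_0\in\Lambda_F$. For each constituent $y$ of $\rho t$, the vertex $y+(n-1)y_0$ lies in $[y]$ and is a constituent of $s^n$. Thus $\rho t$ is $F$-bounded, and $\sigma-\rho$ is $F$-positive by \eqref{transfer}. If $\rho^n\le\sigma^n$ for two consecutive values of $n$, then indeed $y_0\in\Lambda_F$. This proves (b).

(c) Sufficiency follows from (b). Conversely, let $\rho^n\le\sigma^n$ and keep the notation above. The class of $\lambda_0-\omega$ in $\Lambda/Q_F$ is torsion, so $m\lambda_0-m\omega\in Q_F$. The lattice attached to the face $mF$ of $P(\sigma^m)$ is again $Q_F$. Also $m\lambda_0$ is the highest weight of a constituent of $\rho^m$, and $(\rho^m)^n\le(\sigma^m)^n$. So the previous paragraph applies to the pair $(\rho^m,\sigma^m)$. \qed

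\subsection{Proof of Corollary \ref{decide}}

Positivity of an integer Laurent polynomial on the open orthant is decidable by Tarski's theorem, and a Laurent polynomial has finitely many initial forms. By Theorems \ref{thmA}(a) and \ref{thmB}, it remains to decide whether $B\preceq B'$. By Lemma \ref{order} we may start from a given dominant weight of $B$.

By Littelmann's rule \cite{Li}, there is a computable finite set of paths $b$, with weights $\mathrm{wt}(b)$ and integers $\varepsilon_i(b)\ge0$, with the following property. The constituents of $\chi_\lambda\sigma$ have highest weights $\lambda+\mathrm{wt}(b)$, for those $b$ such that $\langle\lambda,\alpha_i^\vee\rangle\ge\varepsilon_i(b)$ for every simple coroot $\alpha_i^\vee$.

This describes a Petri net whose counters are the $\langle\lambda,\alpha_i^\vee\rangle$. Add counters $n_b$ recording how often each $b$ has been used. We must decide whether one can reach a marking with
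\[
B+\sum_bn_b(\mathrm{wt}(b)-\omega)=B'.
\]
These markings form an effectively semilinear set. Reaching such a set reduces to finitely many instances of reaching a single marking, by subtracting period vectors in a second phase. The latter problem is decidable by Mayr's theorem \cite{Ma}. \qed

\end{document}
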